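# First countability and countable tightness of spaces of measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P(K)$ be the space of Radon probability measures on a compact space $K$. Fremlin asked whether $\mathsf{MA}(\omega_1)$ implies that $P(K)$ is first-countable whenever $K$ is. We prove that it does, and that the conclusion is equivalent to $\operatorname{cov}(\mathcal N_{\omega_1})>\omega_1$. We also settle the corresponding question for countable tightness. Under $\mathsf{PFA}$, $P(K)$ is countably tight whenever $K$ is, but $\mathsf{MA}+\neg\mathsf{CH}$ does not imply this.

## 1. Introduction

Compact spaces are Hausdorff, measures on them are Radon, and $P(K)$ has the weak\* topology. We write $\mathcal N_{\omega_1}$ for the null ideal of the usual measure on $2^{\omega_1}$. The inequality $\operatorname{cov}(\mathcal N_{\omega_1})>\omega_1$ says that $\omega_1$ null sets cannot cover $2^{\omega_1}$. It follows from $\mathsf{MA}(\omega_1)$.

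A measure $\mu\in P(K)$ is *uniformly regular*, or *strongly countably determined*, if there is a continuous map $\pi$ from $K$ to a compact metrizable space such that $\mu(\pi^{-1}\pi[F])=\mu(F)$ for all closed $F\subseteq K$. This holds exactly when $\mu$ has countable character in $P(K)$ [Po82, KP].

A Banach space has Corson's *property (C)* if every family of closed convex sets with empty intersection has a countable subfamily with empty intersection.

### First countability

Fremlin asked whether $\mathsf{MA}(\omega_1)$ implies that every measure on a first-countable compact space is uniformly regular. See [Pl00] and [KP, §3] for the problem, and [Pl24] for a survey of the area. The best previous results are the following.

- If $\operatorname{cov}(\mathcal N_{\omega_1})=\omega_1$, some nonseparable first-countable compact space supports a measure (Kunen and van Mill [KvM]).
- If $\operatorname{cov}(\mathcal N_{\omega_1})>\omega_1$, measures on first-countable compacta have countable Maharam type (Plebanek [Pl95]). This is weaker than uniform regularity.
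- If in addition $\operatorname{non}(\mathcal N)=\omega_1$, these measures are uniformly regular (Plebanek [Pl00]). The extra hypothesis holds in the random model but contradicts $\mathsf{MA}(\omega_1)$.

We answer Fremlin's question under the optimal hypothesis.

**Theorem A.** *The following are equivalent.*

1. $\operatorname{cov}(\mathcal N_{\omega_1})>\omega_1$.
2. *Every measure on a first-countable compact space is uniformly regular.*
3. *$P(K)$ is first-countable for every first-countable compact $K$.*
4. *$C(K)$ has property (C) for every first-countable compact $K$.*

*In particular, all four statements follow from $\mathsf{MA}(\omega_1)$.*

### Countable tightness

Pol [Po80, Po82] proved that

$$P(K)\text{ countably tight}\ \Rightarrow\ C(K)\text{ has (C)}\ \Rightarrow\ K\text{ countably tight}.\tag{1}$$

The first implication reverses under $\mathsf{MA}(\omega_1)$ [FPR]. Its analogue for all Banach spaces reverses under $\mathsf{PFA}$ [MP]. The second implication reverses for special classes, such as scattered compacta [Po80], and does not reverse under $\mathsf{CH}$. We show that it consistently reverses for all compacta.

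**Theorem B** ($\mathsf{PFA}$)**.** *If $K$ is compact and countably tight, then $P(K)$ is countably tight.*

**Theorem C.** *If there is a club-guessing sequence on $\omega_1$, then there is a countably tight compact $K$ such that $P(K)$ contains a copy of $\omega_1+1$ and $C(K)$ fails property (C). This is consistent with $\mathsf{MA}+\neg\mathsf{CH}$.*

A remark in the introduction of [KS] asserts the conclusion of Theorem B under $\mathsf{MA}+\neg\mathsf{CH}$, citing [Fr97] and [FPR]. Those results reverse only the first implication in (1), and Theorem C refutes the remark as stated. The main theorem of [KS] is unaffected.

### Method

Our proof of Theorem A resembles the method of Borodulin-Nadzieja and Plebanek [BP, §§4–5]. They collect countable local data at the points of a small set. They then use the fact that $\omega_1$ is a caliber of measures to obtain one countable global object. Their small set has size $\omega_1$ and full outer measure, which requires $\operatorname{non}(\mathcal N)=\omega_1$.

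For Theorem A we use instead the countable dense sets supplied by [BP, Corollary 4.5]. An irreducible map makes density sufficient. This step was suggested by Gruenhage's argument for metrizably fibered compacta with a small diagonal [Gr].

Theorem B combines compact sets of positive measure with Todorčević's models as side conditions [To], as in the usual proofs of Balogh's theorem [Ba]. The space in Theorem C compactifies a space fibered over the Cantor set, in the spirit of [BP, §3]. For an earlier use of club guessing to build spaces compatible with $\mathsf{MA}$, see [HI].

### Results used

Besides (1), the Kunen–van Mill example and the characterization of uniform regularity above, we use the following.

**(F1)** Assume $\operatorname{cov}(\mathcal N_{\omega_1})>\omega_1$. Given Borel sets $B_\xi$ ($\xi<\omega_1$) of positive measure in a compact space, some point lies in $B_\xi$ for uncountably many $\xi$. Also, every countably tight compact space with a strictly positive measure is separable. See [BP, Theorem 4.2 and Corollary 4.5].

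**(F2)** Countable tightness of compact spaces is preserved by continuous images and finite products. A compact space has uncountable tightness if and only if it contains a *free sequence* $(x_\xi)_{\xi<\omega_1}$. This means that $\{x_\xi:\xi<\alpha\}$ and $\{x_\xi:\xi\ge\alpha\}$ have disjoint closures for every $\alpha$. These results are due to Malykhin and Arhangel'skii; see [Ju].

**(F3)** Under $\mathsf{MA}(\omega_1)$, $L^1(\mu)$ is separable for every measure $\mu$ on a countably tight compact space [Fr97].

**(F4)** Under $\mathsf{PFA}$, every completely regular, countably compact, noncompact space of character at most $\omega_1$ contains a copy of $\omega_1$. See [Ba], and [BDH, §4] for a more general theorem.

We also use two standard facts about a bounded real function on a club of $\omega_1$. If it is continuous, it is eventually constant. If it is upper or lower semicontinuous, it is constant on a club.

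## 2. Proof of Theorem A

The implication (2)⇒(3) was recalled above, and (3)⇒(4) follows from Pol's theorem.

**(4)⇒(1).** Suppose that statement 1 fails. Take a nonseparable first-countable compact $K$ with a strictly positive measure $\mu$. The closed convex sets
$$\{f\in C(K):f(x)=0,\ \mu(f)=1\},\qquad x\in K,$$
have empty intersection. Any countably many of them have a common element, because no countable set is dense in $K$. So $C(K)$ fails (C).

**(1)⇒(2).** Let $K$ be first-countable and let $\mu\in P(K)$. For each $x\in K$ fix a continuous $g_x\ge0$ that vanishes exactly at $x$.

For countable $A\subseteq C(K)$, let $\pi_A:K\to\mathbb R^A$ be the evaluation map. For closed $F$, put $F^A=\pi_A^{-1}\pi_A[F]$. This set is closed, and it decreases as $A$ increases.

Suppose that $\mu$ is not uniformly regular. We construct increasing countable sets $A_\xi\subseteq C(K)$ for $\xi<\omega_1$, starting with $A_0=\emptyset$ and taking unions at limits.

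Given $A_\xi$, choose a closed $F_\xi$ with $\mu(F_\xi^{A_\xi}\setminus F_\xi)>0$. Choose a nonempty compact set
$$H_\xi\subseteq F_\xi^{A_\xi}\setminus F_\xi$$
all of whose nonempty relatively open subsets have positive measure. The first projection maps the compact set
$$\{(x,y)\in H_\xi\times F_\xi:\pi_{A_\xi}(x)=\pi_{A_\xi}(y)\}$$
onto $H_\xi$. By compactness and Zorn's lemma, this set has a minimal closed subset $S_\xi$ that still projects onto $H_\xi$. Note that $S_\xi$ misses the diagonal.

By (F1), $H_\xi$ has a countable dense subset $D_\xi$. Put
$$A_{\xi+1}=A_\xi\cup\{g_d:d\in D_\xi\}.$$

**Claim.** *If $U,V\subseteq K$ are open and $U\cap\overline V=\emptyset$, then only countably many $S_\xi$ meet $U\times V$.*

*Proof.* Put $Z_\xi=(\overline V)^{A_\xi}$. The nonincreasing function $\xi\mapsto\mu(Z_\xi)$ is eventually constant. So it suffices to show that $\mu(Z_{\xi+1})<\mu(Z_\xi)$ whenever $S_\xi$ meets $U\times V$.

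For such a $\xi$, minimality of $S_\xi$ shows that
$$O=H_\xi\setminus \operatorname{pr}_1[S_\xi\setminus(U\times V)]$$
is nonempty and relatively open in $H_\xi$. Every $x\in O$ has a partner $y$ with $(x,y)\in S_\xi\cap(U\times V)$. Hence $O\subseteq U\cap Z_\xi$.

Pick $d\in O\cap D_\xi$. Since $d\notin\overline V$ and $g_d\in A_{\xi+1}$, we have $d\notin Z_{\xi+1}$. Thus $O\setminus Z_{\xi+1}$ is a nonempty relatively open subset of $H_\xi$, so it has positive measure. It is contained in $Z_\xi\setminus Z_{\xi+1}$. ∎

By (F1), some point $x$ lies in $H_\xi$ for uncountably many $\xi$. For these $\xi$, choose $y_\xi$ with $(x,y_\xi)\in S_\xi$. Since $y_\xi\ne x$, there is $n$ such that $g_x(y_\xi)>2/n$ for uncountably many $\xi$. The sets $U=\{g_x<1/n\}$ and $V=\{g_x>2/n\}$ contradict the Claim. This proves Theorem A. ∎

## 3. Proof of Theorem B

Assume $\mathsf{PFA}$, which implies $\mathsf{MA}(\omega_1)$. Suppose that $K$ is countably tight and $P(K)$ is not.

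We first obtain a continuous $\omega_1$-sequence of measures whose supports converge to a point $\infty$. We then use $\mathsf{PFA}$ to choose points from uncountably many of these supports so that no countable set of chosen points accumulates at $\infty$.

### 3.1. A reduction

**Lemma 1.** *There are a countably tight compact space $L$ of weight at most $\omega_1$, a point $\infty\in L$, and a continuous map $\xi\mapsto\nu_\xi$ from $\omega_1$ to $P(L)$ such that:*

- *$\nu_\xi(\{\infty\})=0$ for every $\xi$;*
- *every neighbourhood of $\infty$ contains $\operatorname{supp}\nu_\xi$ for all but countably many $\xi$.*

*Proof.* Take a free sequence $(\eta_\xi)_{\xi<\omega_1}$ in $P(K)$. By compactness, for each $\alpha$ finitely many functions in $C(K)$ separate the closures of its initial and final segments at $\alpha$. Replace $K$ by its image under the diagonal map of all these functions. The image of the sequence is still free, so we may assume that $K$ has weight at most $\omega_1$.

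The space $\bigcup_{\alpha<\omega_1}\overline{\{\eta_\xi:\xi<\alpha\}}$ is countably compact, noncompact, and of weight at most $\omega_1$. By (F4), there is a continuous injection $\xi\mapsto\mu_\xi$ of $\omega_1$ into $P(K)$. Each function $\xi\mapsto\mu_\xi(f)$ is eventually constant, so the map extends continuously to $\omega_1+1$. Write $\mu=\mu_{\omega_1}$.

By (F3), a countable subset of $C(K)$ is dense in $L^1(\mu)$. It defines a map $\pi$ of $K$ onto a compact metric space $Z$. Every $f\in C(K)$ equals $\tilde f\circ\pi$ $\mu$-almost everywhere, for some bounded Borel $\tilde f$ on $Z$. Discarding an initial segment, we may assume that $\mu_\xi\ne\mu$ and $\pi_*\mu_\xi=\pi_*\mu$ for all $\xi<\omega_1$.

For $\xi<\omega_1$, choose $\gamma_\xi\in P(K^2)$ with marginals $\mu$ and $\mu_\xi$, concentrated on $\{(x,y):\pi x=\pi y\}$. For example, take a cluster point of the measures
$$\sum_{Q}\frac{(\mu|\pi^{-1}Q)\otimes(\mu_\xi|\pi^{-1}Q)}{\mu(\pi^{-1}Q)},$$
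where $Q$ runs through the non-null cells of a finite Borel partition of $Z$, and the mesh tends to zero. Let $\gamma_{\omega_1}$ be the copy of $\mu$ on the diagonal $\Delta$. For $f,g\in C(K)$ and $\xi\le\omega_1$,
$$\int f(x)g(y)\,d\gamma_\xi=\int(\tilde f\circ\pi)\,g\,d\mu_\xi .$$
Replacing $\tilde f$ by $\phi\in C(Z)$ changes the right side by at most $\|g\|_\infty\|\tilde f-\phi\|_{L^1(\pi_*\mu)}$, uniformly in $\xi$. Hence $\xi\mapsto\gamma_\xi$ is continuous on $\omega_1+1$.

For $\xi<\omega_1$ the marginals of $\gamma_\xi$ differ, so $\gamma_\xi(\Delta)<1$. By upper semicontinuity, $\gamma_\xi(\Delta)$ has a constant value $a<1$ on a club.

Obtain $L$ from $K^2$ by collapsing $\Delta$ to a point $\infty$. By (F2), $L$ is countably tight. Let $\gamma'_\xi$ be the image of $\gamma_\xi$ in $P(L)$. On the club put
$$\nu_\xi=(\gamma'_\xi-a\delta_\infty)/(1-a),$$
and reindex the club by $\omega_1$. Then $\nu_\xi(\{\infty\})=0$ and $\nu_\xi\to\delta_\infty$. If $f\ge0$ is continuous and $f(\infty)=0$, then $\nu_\xi(f)=0$ eventually. This gives the assertion about supports. ∎

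Fix $L$, $\infty$ and $(\nu_\xi)$ as in Lemma 1.

**Lemma 2.** *For each $\xi$ there is a countable family $\mathcal E_\xi$ of compact subsets of $\operatorname{supp}\nu_\xi$, closed under finite intersections, with the following property. Every open $W\subseteq L$ is, up to a $\nu_\xi$-null set, the union of the members of $\mathcal E_\xi$ contained in $W$.*

*Proof.* Let $\mathcal U$ be a base of size at most $\omega_1$, closed under finite unions. Fix a rational $c\in(0,1)$. The compact subsets of $\operatorname{supp}\nu_\xi$ of measure greater than $c$, ordered by inclusion, form a ccc poset, because $L^1(\nu_\xi)$ is separable by (F3).

For each $U\in\mathcal U$ with $\nu_\xi(U)>c$, choose a member of this poset inside $U$. By $\mathsf{MA}(\omega_1)$, the chosen sets split into countably many families that are centred in the poset. Since $\nu_\xi$ is Radon, each family has an intersection of measure at least $c$. Collect these intersections for all $c$, and close under finite intersections. ∎

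### 3.2. A probability space common to all the $\nu_\xi$

A *section* is a family $h=(h_\xi)_{\xi\in C_h}$ of Borel functions $L\to[0,1]$, indexed by a club $C_h$, with the following property. For each $\lambda\in C_h$ and $\varepsilon>0$, there is a continuous $f:L\to[0,1]$ such that
$$\|h_\xi-f\|_{L^1(\nu_\xi)}<\varepsilon$$
for all $\xi\in C_h$ in some neighbourhood of $\lambda$.

Let $\mathcal S$ be the set of sections. Every continuous $f:L\to[0,1]$ gives a constant section with domain $\omega_1$. If $h^1,\dots,h^n\in\mathcal S$ and $\Phi:[0,1]^n\to[0,1]$ is Lipschitz, then $\Phi(h^1,\dots,h^n)$ is a section on $\bigcap_jC_{h^j}$.

For each section $h$, the function $\xi\mapsto\int h_\xi\,d\nu_\xi$ is continuous, hence eventually constant. Applying this to countably many $\Phi$ shows that the joint distribution of $(h^1_\xi,\dots,h^n_\xi)$ under $\nu_\xi$ is eventually constant.

These eventual distributions are consistent. Kolmogorov's theorem gives a probability $m$ on the product $\sigma$-algebra of $\Omega=[0,1]^{\mathcal S}$ whose coordinate functions $\hat h$ have these joint distributions. The coordinate of $\Phi(h^1,\dots,h^n)$ equals $\Phi(\hat h^1,\dots,\hat h^n)$ almost everywhere. Let $\mathbb B$ be the measure algebra of $m$.

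An *index* is a pair $i=(\alpha_i,A_i)$, where $\alpha_i<\omega_1$ and $A_i\subseteq\mathcal S$ is countable, such that:

- $\alpha_i\in C_h$ for all $h\in A_i$;
- the map $J_i=(h_{\alpha_i})_{h\in A_i}$ has the same distribution under $\nu_{\alpha_i}$ as $\hat J_i=(\hat h)_{h\in A_i}$ has under $m$.

For bounded measurable functions $u$ on $L$ and $v$ on $\Omega$, write
$$\mathbb E_{\nu_{\alpha_i}}[u\mid J_i]=\Phi\circ J_i,\qquad \mathbb E_m[v\mid\hat J_i]=\Psi\circ\hat J_i.$$
Define $T_iu=\Phi\circ\hat J_i$ and $T_i^*v=\Psi\circ J_i$. Both operators are positive and preserve constants and integrals. They satisfy

$$\int v\,T_iu\,dm=\int u\,T_i^*v\,d\nu_{\alpha_i},\qquad T_i(h_{\alpha_i}u)=\hat h\,T_iu\quad(h\in A_i).\tag{2}$$

For Borel $E\subseteq L$, put
$$[E]_i=\{T_i1_E>0\}\in\mathbb B .$$
This operation ignores $\nu_{\alpha_i}$-null sets, takes countable unions to joins, and has $[L]_i=1$.

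Fix a sufficiently large regular cardinal $\kappa$. A *model* is a countable $N\prec H(\kappa)$ containing $L$, $\infty$, $(\nu_\xi)$, $(\mathcal E_\xi)$, $\mathcal S$ and $m$. Put $\alpha_N=N\cap\omega_1$. By elementarity,
$$i(N)=(\alpha_N,N\cap\mathcal S)$$
is an index. We write $T_N$ and $[E]_N$ for $T_{i(N)}$ and $[E]_{i(N)}$.

Let $\Sigma_N$ be the $\sigma$-algebra generated by $\{\hat h:h\in N\cap\mathcal S\}$. Every element of $\mathbb B\cap N$ is $\Sigma_N$-measurable, since it depends on countably many coordinates. By closure under Lipschitz operations, the functions $\hat h$ with $h\in N\cap\mathcal S$ are $L^1$-dense among the $\Sigma_N$-measurable functions with values in $[0,1]$.

Order the indices by $i\le k$ if $\alpha_i\le\alpha_k$ and $A_i\subseteq A_k$. If $i\in N$, then $i\le i(N)$. In particular, every countable set of indices has an upper bound.

Call a set $R$ of triples $(i,E,b)$ *admissible* if, in each triple, $i$ is an index, $E\subseteq L$ is Borel, and $b\in\mathbb B$ satisfies $b\le[E]_i$. Define
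$$\limsup R=\bigwedge_k\ \bigvee\{b:(i,E,b)\in R,\ i\ge k\}.$$
The joins decrease with $k$. By countable directedness, some $k$ minimizes their measure and so attains the meet. If $R\in N$, such a $k$ exists in $N$. Therefore

$$R\in N\ \text{ and }\ (i(N),E,b)\in R\quad\Longrightarrow\quad b\le\limsup R.\tag{3}$$

### 3.3. Averaging and reflection

The next lemma uses the least-norm argument familiar from the mean ergodic theorem.

**Lemma 3.** *Let $S\subseteq\omega_1$ be unbounded, and let $u_\xi:L\to[0,1]$ be Borel for $\xi\in S$. There is a section $h$, with $C_h$ consisting of limit points of $S$, such that*
$$\liminf_{\xi\uparrow\lambda,\ \xi\in S}\int u_\xi\varphi_\xi\,d\nu_\xi\ \le\ \int h_\lambda\varphi_\lambda\,d\nu_\lambda\ \le\ \limsup_{\xi\uparrow\lambda,\ \xi\in S}\int u_\xi\varphi_\xi\,d\nu_\xi$$
*for every $\lambda\in C_h$ and every section $\varphi$ with $S\subseteq C_\varphi$.*

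*Proof.* Suppose that $\xi_n\uparrow\lambda$ and $0\le v_n\le1$. Every weak\* cluster point of the measures $v_n\nu_{\xi_n}$ lies between $0$ and $\nu_\lambda$. It therefore has the form $v\nu_\lambda$ with $0\le v\le1$.

Let $S'$ be the club of limit points of $S$. For $\lambda\in S'$ and $f\in C(L)$, put
$$p_\lambda(f)=\limsup_{\xi\uparrow\lambda,\ \xi\in S}\int u_\xi f\,d\nu_\xi,$$
and let
$$Q_\lambda=\Big\{v\in L^2(\nu_\lambda):0\le v\le1,\ \int vf\,d\nu_\lambda\le p_\lambda(f)\text{ for all }f\in C(L)\Big\}.$$
This set is closed and convex, and it is nonempty by the first paragraph. Let $h_\lambda$ be its unique element of least norm, and put $e(\lambda)=\|h_\lambda\|_2^2$.

Let $\lambda_n\uparrow\lambda$ in $S'$, and let $v\nu_\lambda$ be a cluster point of $h_{\lambda_n}\nu_{\lambda_n}$. Since $\limsup_np_{\lambda_n}(f)\le p_\lambda(f)$, we have $v\in Q_\lambda$. Hence

$$e(\lambda)\le\|v\|_2^2=\sup_{f\in C(L)}\int(2vf-f^2)\,d\nu_\lambda\le\limsup_ne(\lambda_n).\tag{4}$$

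Applying (4) to subsequences shows that $e$ is lower semicontinuous. So $e$ is constant on a club $C_h\subseteq S'$.

For sequences in $C_h$, (4) and uniqueness give $v=h_\lambda$. Thus $\xi\mapsto h_\xi\nu_\xi$ is continuous on $C_h$. For each $f\in C(L)$, so is
$$\xi\mapsto\int(h_\xi-f)^2d\nu_\xi=e(\xi)-2\int h_\xi f\,d\nu_\xi+\int f^2d\nu_\xi .$$
Approximating $h_\lambda$ by continuous functions now shows that $h$ is a section.

The required inequalities hold for a constant section $f$ by the definition of $Q_\lambda$, applied to $f$ and $-f$. For general $\varphi$ we have $\lambda\in C_\varphi$, and the inequalities follow by approximating $\varphi$ near $\lambda$ by a continuous function. ∎

In the next lemma, $W$ is not required to belong to $M$.

**Lemma 4.** *Let $M$ be a model, let $R\in M$ be admissible, and let $W\subseteq L$ be open. Then*
$$(\limsup R)\wedge[W]_M\ \le\ \bigvee\{b\wedge[E\cap W]_i:(i,E,b)\in R\cap M\}.$$

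*Proof.* Let $t$ be the left side minus the right side, and suppose that $t\ne0$. Both sides are $\Sigma_M$-measurable, because $A_i\subseteq M$ whenever $i\in M$. So $t$ is $\Sigma_M$-measurable.

Put $\lambda=\alpha_M$. Since $t\le[W]_M$, regularity of $\nu_\lambda$ gives a continuous $f$ with $0\le f\le1_W$ such that
$$\psi=1_t\,T_Mf\ne0.$$

For $\rho=(i,E,b)\in R$, put $g_\rho=1_bT_i1_E$. This function takes values in $[0,1]$ and is positive on $b$. As $\{\psi>0\}\le\limsup R$, the indices of the triples $\rho$ with $\int g_\rho\psi\,dm>0$ are cofinal. By countable directedness, there is a rational $\varepsilon>0$ such that the indices of those with $\int g_\rho\psi\,dm>6\varepsilon$ are cofinal.

Choose sections $s,\varphi\in M$ with
$$\|\hat s-1_t\|_1<\varepsilon,\qquad\|\hat\varphi-\psi\|_1<\varepsilon .$$
Let $S$ be the set of $\xi$ for which some $\rho=(i,E,b)\in R$ satisfies
$$\alpha_i=\xi,\qquad s,\varphi\in A_i,\qquad\int g_\rho\hat\varphi\,dm>5\varepsilon .$$
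Then $S$ is unbounded, $S\in M$, and $S\subseteq C_s\cap C_\varphi$.

Choose in $M$ a sequence of witnesses $(i_\xi,E_\xi,b_\xi)_{\xi\in S}$, and put $u_\xi=1_{E_\xi}T^*_{i_\xi}1_{b_\xi}$. By (2), $\int u_\xi\varphi_\xi\,d\nu_\xi>5\varepsilon$ for all $\xi\in S$.

Take $h\in M$ as in Lemma 3. Then $\lambda\in C_h$, so
$$\int\hat h\hat\varphi\,dm=\int h_\lambda\varphi_\lambda\,d\nu_\lambda\ge5\varepsilon .$$
Using (2) and the two approximations,
$$\int h_\lambda s_\lambda f\,d\nu_\lambda=\int\hat h\hat s\,T_Mf\,dm\ge\int\hat h\psi\,dm-\varepsilon\ge3\varepsilon .$$
Apply the upper bound of Lemma 3 to the section $sf$. It gives $\xi\in S\cap\lambda$ such that
$$2\varepsilon<\int u_\xi s_\xi f\,d\nu_\xi=\int_{b_\xi}\hat s\;T_{i_\xi}(1_{E_\xi}f)\,dm .$$
The last integral stays positive when $\hat s$ is replaced by $1_t$. Since $f\le1_W$, it follows that $t\wedge b_\xi\wedge[E_\xi\cap W]_{i_\xi}\ne0$. But $\xi\in M$, so $(i_\xi,E_\xi,b_\xi)\in R\cap M$. This contradicts the definition of $t$. ∎

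### 3.4. The forcing

A condition $p\in\mathbb P$ consists of a finite $\in$-chain $\mathcal M^p$ of models, a nonzero $b^p\in\mathbb B$, and sets $E_N^p,W_N^p$ for $N\in\mathcal M^p$. We require that $W_N^p$ is open and that
$$E^p_N\in\mathcal E_{\alpha_N},\qquad E^p_N\subseteq W^p_N,\qquad\infty\notin\overline{W^p_N},\qquad b^p\le[E^p_N]_N .$$
In particular, $E_N^p\neq\emptyset$. Put $q\le p$ if:

- $\mathcal M^q\supseteq\mathcal M^p$, $b^q\le b^p$, and $E^q_N\subseteq E^p_N$ for $N\in\mathcal M^p$;
- $W^q_N\subseteq W^p_{N'}$ whenever $N\in\mathcal M^q$ and $N'$ is the first member of $\mathcal M^p$ with $N=N'$ or $N\in N'$.

This relation is transitive.

**Lemma 5.** *If $M$ is a model and $\mathcal M^p\subseteq M$, then some $q\le p$ has $M\in\mathcal M^q$.*

*Proof.* We have $[L\setminus\{\infty\}]_M=1$. By Lemma 2, some $E\in\mathcal E_{\alpha_M}$ omits $\infty$ and satisfies $b^p\wedge[E]_M\ne0$. Take this meet as $b^q$. Add $M$ to the chain, together with $E$ and an open neighbourhood of $E$ whose closure omits $\infty$. ∎

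**Lemma 6.** *$\mathbb P$ is proper.*

*Proof.* Let $M^*$ be a countable elementary submodel of a large $H(\chi)$ containing $\mathbb P$, $\kappa$ and the objects fixed above. Then $M=M^*\cap H(\kappa)$ is a model. By Lemma 5, every condition in $M^*$ has an extension whose chain contains $M$.

It therefore suffices to prove the following. If $D\in M^*$ is dense, $q\in D$ and $M\in\mathcal M^q$, then $q$ is compatible with some $q'\in D\cap M^*$.

*Step 1: coding.* Let $\Gamma$ be the set of pairs $(i,E)$ where $i$ is an index and $E\in\mathcal E_{\alpha_i}$. The *code* of a condition $p$ is the sequence of pairs $(i(N),E_N^p)$, listed in increasing order of $N\in\mathcal M^p$. Since $\mathcal E_{\alpha_N}$ is countable, such a pair belongs to every model containing $N$.

Put $\mathcal M_0=\mathcal M^q\cap M$. List the other models of $q$ as $M=M_0\in\dots\in M_{k-1}$. Write the code of $q$ as $a^\frown\tau$, where $\tau$ has length $k$. Then $\mathcal M_0,a\in M$, and $\tau|j\in M_j$ for $j<k$.

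Define $B(\sigma)\in\mathbb B$ for $\sigma\in\Gamma^{\le k}$ by downward recursion on the length. For $|\sigma|=k$, put
$$B(\sigma)=\bigvee\{b^r:r\in D,\ \mathcal M_0\text{ is an initial segment of }\mathcal M^r,\ r\text{ has code }a^\frown\sigma\}.$$
For $|\sigma|<k$, put $B(\sigma)=\limsup R_\sigma$, where
$$R_\sigma=\{(i,E,B(\sigma^\frown(i,E))):(i,E)\in\Gamma\}.$$
By downward induction, $B(\sigma)\le[E]_i$ for every entry $(i,E)$ of $\sigma$. So each $R_\sigma$ is admissible. The function $B$ lies in $M^*\cap H(\kappa)=M$, and hence in every $M_j$.

Clearly $b^q\le B(\tau)$. Since $R_{\tau|j}\in M_j$, (3) gives $B(\tau|(j+1))\le B(\tau|j)$ for $j<k$. Therefore $b^q\le B(\emptyset)$.

*Step 2: reflection.* Put $W=W^q_M$, so that $b^q\le[W]_M$. We choose $(i_1,F_1),\dots,(i_k,F_k)\in\Gamma\cap M$ so that, writing $\sigma_j$ for the first $j$ pairs,
$$t_j=b^q\wedge B(\sigma_j)\wedge\bigwedge_{l\le j}[F_l\cap W]_{i_l}\ne0 .$$
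Step 1 gives $t_0\ne0$. If $j<k$, then $t_j\le(\limsup R_{\sigma_j})\wedge[W]_M$ and $R_{\sigma_j}\in M$. So Lemma 4 supplies the next pair.

The join defining $B(\sigma_k)$ is attained by a countable subfamily, which can be chosen in $M^*$. Hence there is $q'\in D\cap M^*$ with code $a^\frown\sigma_k$ and initial segment $\mathcal M_0$ such that $t_k\wedge b^{q'}\ne0$. Let $N_1,\dots,N_k$ be its remaining models. They belong to $M$, and $i(N_j)=i_j$.

By Lemma 2, $F_j\cap W$ is almost everywhere a countable union of members of $\mathcal E_{\alpha_{N_j}}$ contained in it. We can therefore choose such members $G_j$ successively so that
$$b=t_k\wedge b^{q'}\wedge\bigwedge_{j\le k}[G_j]_{N_j}\ne0 .$$

*Step 3: amalgamation.* Define $r$ by $\mathcal M^r=\mathcal M^q\cup\mathcal M^{q'}$, $b^r=b$, and the following table.

| Model $N$ | $E^r_N$ | $W^r_N$ |
|---|---|---|
| $N\in\mathcal M_0$ | $E^q_N=E^{q'}_N$ | $W^q_N\cap W^{q'}_N$ |
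| $N=N_j$ | $G_j$ | $W^{q'}_N\cap W$ |
| $N=M_j$ | $E^q_N$ | $W^q_N$ |

Then $r$ is a condition and $r\le q'$. The first model of $q$ above each $N_j$ is $M$, and $W^r_{N_j}\subseteq W=W^q_M$. So $r\le q$ as well. ∎

### 3.5. The contradiction

By Lemma 5, for each $\beta<\omega_1$ the conditions containing a model $N$ with $\alpha_N>\beta$ are dense. By $\mathsf{PFA}$, some filter $G$ meets all these sets. Then $\mathcal M=\bigcup_{p\in G}\mathcal M^p$ is an $\in$-chain of type $\omega_1$.

For $N\in\mathcal M$, use compactness to choose
$$y_N\in\bigcap\{E^p_N:p\in G,\ N\in\mathcal M^p\}\subseteq\operatorname{supp}\nu_{\alpha_N}.$$
By Lemma 1, $\infty$ is in the closure of $\{y_N:N\in\mathcal M\}$.

Given a countable $\mathcal M'\subseteq\mathcal M$, take $p\in G$ containing a model above all members of $\mathcal M'$. Each $N\in\mathcal M'$ occurs in some $q\in G$ with $q\le p$. By the definition of the order,
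$$y_N\in W_N^q\subseteq\bigcup_{N'\in\mathcal M^p}W^p_{N'}.$$
The closure of this finite union omits $\infty$. So $\infty$ is not in the closure of any countable set of the points $y_N$. This contradicts the countable tightness of $L$ and proves Theorem B. ∎

**Corollary** ($\mathsf{PFA}$)**.**

1. *A compact space $K$ is countably tight if and only if $C(K)$ has (C), if and only if $P(K)$ is sequential.*
2. *If Banach spaces $X$ and $Y$ have (C), so does their injective tensor product. In particular, if $C(K)$ has (C), so does $C(K\times K)$.*

*Proof.* The first part follows from Theorem B, Pol's implications, and Balogh's theorem that countably tight compacta are sequential under $\mathsf{PFA}$ [Ba].

For the second, the dual balls of $X$ and $Y$ are weak\* countably tight by [MP]. By (F2) and the first part, $C(B_{X^*}\times B_{Y^*})$ has (C). The injective tensor product is a closed subspace of this space. ∎

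Pol [Po82] asked whether (C) passes from $C(K)$ to $C(K\times K)$. Koszmider and Silber [KS] gave a counterexample under $\diamondsuit$. The corollary supplies the consistent positive answer.

## 4. Proof of Theorem C

A *club-guessing sequence* assigns to each countable limit ordinal $\lambda$ a strictly increasing sequence $\lambda_n\uparrow\lambda$, so that every club contains all but finitely many $\lambda_n$ for some $\lambda$. Such a sequence exists under $\diamondsuit$. It survives ccc forcing, since every club in a ccc extension contains a ground-model club. Its existence is therefore consistent with $\mathsf{MA}+\neg\mathsf{CH}$.

Fix such a sequence. Let $Z=2^\omega$, with its usual measure $\ell$. Enumerate the basic cylinders of $Z$ without repetition as $(J_n)$. Then $\ell(J_n)\to0$, and each $z\in Z$ lies in infinitely many $J_n$. Let $\nu_\xi$ be the copy of $\ell$ on $\{\xi\}\times Z$.

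### The construction

We recursively give $X_\alpha=[0,\alpha]\times Z$, for $\alpha<\omega_1$, a topology with these properties.

**(a)** It has a countable base of compact open sets, refines the product topology, and induces the usual topology on each $\{\xi\}\times Z$. For $\beta<\alpha$, $X_\beta$ is an open subspace.

**(b)** For every compact open $U\subseteq X_\alpha$, the function $\xi\mapsto\nu_\xi(U)$ is continuous on $[0,\alpha]$.

These properties imply:

**(c)** For each clopen interval $I\subseteq[0,\alpha]$ and $\varepsilon>0$, there is a compact open $V\subseteq I\times Z$ with $\nu_\xi(V)>1-\varepsilon$ for all $\xi\in I$.

Indeed, by (b), a compact open neighbourhood of $\{\xi\}\times Z$ works for all ordinals near $\xi$. Compactness of $I$ then gives (c).

Give $X_0$ the usual topology. At successor stages add a clopen copy of $Z$.

At a limit $\lambda$, the space $X_{<\lambda}=\bigcup_{\alpha<\lambda}X_\alpha$ is the topological sum of the blocks $I_n\times Z$, where $I_0=[0,\lambda_0]$ and $I_n=(\lambda_{n-1},\lambda_n]$ for $n\geq1$. Choose $V_n$ by (c) for $I_n$ and $\varepsilon=2^{-n}$, and put
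$$W_n=V_n\setminus(I_n\times J_n).$$
For clopen $B\subseteq Z$ and $k<\omega$, add the basic open set
$$U_\lambda(B,k)=(\{\lambda\}\times B)\cup\bigcup_{n\ge k}\big(W_n\cap(I_n\times B)\big).$$
This set is compact. Indeed, finitely many basic sets covering $\{\lambda\}\times B$ cover all but finitely many of the compact pieces $W_n\cap(I_n\times B)$. Property (a) follows.

For $\xi\in I_n$ we have $\nu_\xi(W_n)>1-2^{-n}-\ell(J_n)$. Hence $\nu_\xi(U_\lambda(B,k))\to\ell(B)$ as $\xi\uparrow\lambda$, so (b) holds for $U_\lambda(B,k)$. Every compact open subset of $X_\lambda$ is the disjoint union of such a set and a compact open subset of an earlier $X_\beta$. So (b) holds in general.

Let $X=\bigcup_{\alpha<\omega_1}X_\alpha$, with each $X_\alpha$ open. This space is first-countable and locally compact. Let $K=X\cup\{\infty\}$ be its one-point compactification.

### The spaces $P(K)$ and $C(K)$

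Every compact subset of $X$ lies in some $X_\alpha$. Together with (b), this shows that $\xi\mapsto\nu_\xi$, with $\nu_{\omega_1}=\delta_\infty$, embeds $\omega_1+1$ in $P(K)$.

Consider the closed convex sets
$$\{f\in C(K):f(\infty)=0,\ \nu_\xi(f)\ge1/2\},\qquad\xi<\omega_1.$$
By (c), any countably many have a common element. Their total intersection is empty, because a continuous function vanishing at $\infty$ vanishes outside some $X_\alpha$. Thus $C(K)$ fails (C).

### Countable tightness of $K$

Only the point $\infty$ needs checking. Suppose that $A\subseteq X$ has $\infty$ in its closure, but no countable subset of $A$ does. Each $X_\alpha$ is second-countable, so $A$ is contained in no $X_\alpha$.

Let $F$ be the closure of $A$ in $X$. By first countability, every countable subset of $F$ lies in the closure of a countable subset of $A$. That closure is a compact subset of $F$. So $F$ is countably compact.

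Since the topology refines the product topology, we obtain:

$(*)$ If $(\xi_n,z_n)\in F$, $\xi_n\uparrow\xi$ and $z_n\to z$, then $(\xi,z)\in F$, and $(\xi,z)$ is a cluster point of this sequence in $X$.

By compactness of $Z$, there is $z\in Z$ such that $A\cap(\omega_1\times B)$ has unbounded first projection for every neighbourhood $B$ of $z$. By $(*)$, the set $C=\{\xi:(\xi,z)\in F\}$ is a club.

Choose $\lambda$ with $\lambda_n\in C$ for all but finitely many $n$. Consider the infinitely many points $(\lambda_n,z)$ with $\lambda_n\in C$ and $z\in J_n$. By $(*)$ they cluster at $(\lambda,z)$. But none of them lies in the neighbourhood $U_\lambda(Z,0)$ of that point. This contradiction proves Theorem C. ∎
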